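\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
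\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}

\title{The Sharp Sobolev Range for Global Well-Posedness\\ of the Vlasov-Hartree System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Vlasov-Hartree system couples a classical Fermi gas to a Bose-Einstein condensate through the Coulomb potential. For bounded, compactly supported fermion densities, Cavanagh proved global existence and uniqueness when the wavefunction lies in $H^s$ with $3/2<s<2$. We show that, among all $s\geq0$, this conclusion holds exactly when $1/2\leq s\leq4$, for either sign of the interaction. Global solutions exist down to $s=0$, but we construct a single small datum, with wavefunction in $H^s$ for every $s<1/2$, from which two different solutions emanate. Regularity above $H^4$ can be lost instantly. For $1/2\leq s\leq1$, global existence and uniqueness hold even when the fermion distribution is an arbitrary finite nonnegative measure.
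\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Vlasov-Hartree system}

In a cold mixture of many light bosons and fewer, heavier fermions, the fermions behave classically while the bosons keep their quantum character. C\'ardenas, Miller and Pavlovi\'c \cite{CMP} derived the following mean-field equations for this regime:
\begin{equation}\label{VH}
\begin{gathered}
\p_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=-\nabla V*|\phi|^2,\\
i\p_t\phi+\tfrac12\Delta\phi=U\phi,\qquad U=V*\rho,\qquad \rho=\int f\,dv.
\end{gathered}
\end{equation}
The unknowns are the fermion distribution $f(t,x,v)\geq0$ on $\R^3\times\R^3$ and the boson wavefunction $\phi(t,x)$. Throughout, $V(x)=\gamma/(4\pi|x|)$ with $\gamma=1$ (repulsion) or $\gamma=-1$ (attraction). The energy is
$$\mathcal E=\frac12\int|\nabla\phi|^2dx+\frac12\iint|v|^2f\,dxdv+\int U|\phi|^2dx.$$

Cavanagh \cite[Theorem 1]{C1} proved that \eqref{VH} has a unique global solution when $f_0$ is bounded with compact support and $\phi_0\in H^s$, $3/2<s<2$. The lower bound makes $E(t)$ Lipschitz, and it is suggested in \cite[Section 1.4]{C2} that lowering it would put uniqueness at risk. The upper bound is attributed in \cite{C1} to the roughness of $f$. Here we determine the exact range of $s$.

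\subsection{Main results}

\textbf{a. Global existence and uniqueness.} We prove uniqueness in a large class of solutions, and existence and non-uniqueness in a small one.

\begin{defn}
Let $s\geq0$. A pair $(f,\phi)$ is an \emph{$H^s$ solution} on $[0,T]$ if
\begin{itemize}
\item $f(t)$ is a narrowly continuous curve of finite nonnegative measures on $\R^6$;
\item $\phi\in C([0,T];H^s)$ and $\phi(t)=e^{it\Delta/2}\phi(0)-i\int_0^te^{i(t-t')\Delta/2}(U\phi)(t')\,dt'$;
\item the Vlasov equation holds in the sense of distributions.
\end{itemize}
It is a \emph{bounded} solution if $f$ is a bounded function with compact support in $[0,T]\times\R^6$. A global solution is one that has the stated properties for every $T$.
\end{defn}

By Section \ref{basic}, the Duhamel integral makes sense in $H^{-1}$, and the first two conditions force $E\in L^1([0,T];C_b)$. Thus the product $Ef$ is defined. A \emph{characteristic} is a solution of $\ddot X=E(t,X)$.

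\begin{thm}[Global well-posedness]\label{gwp}
Let $\gamma=\pm1$, $0\leq s\leq4$ and $\phi_0\in H^s$. Let $f_0\geq0$ be bounded with compact support.

(i) There is a global bounded $H^s$ solution with data $(f_0,\phi_0)$. It conserves $\|\phi\|_{L^2}$, every $\|f\|_{L^p}$, and, if $s\geq1$, the energy.

(ii) If $s\geq1/2$, it is the only $H^s$ solution on any interval $[0,T]$. Exactly one characteristic passes through each point of phase space, and $f(t)=f_0\circ\Phi_t^{-1}$, where the flow map $\Phi_t$ is a measure-preserving, locally H\"older homeomorphism. If $s>1/2$, $\Phi_t$ is a $C^1$ diffeomorphism.

(iii) If $1/2\leq s\leq1$, a unique global $H^s$ solution exists even when $f_0$ is only a finite nonnegative measure.
\end{thm}

The proof also controls the radius $Q(t)$ of the velocity support of $f$ up to time $t$. For attractive interactions, the next statement improves the bound $\jb t\ln\jb t$ of \cite[Theorem 2]{C1}.

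\begin{cor}\label{Qcor}
Every global bounded $H^0$ solution satisfies $Q(t)\les\jb t$. If $\phi_0\in H^1$, then $Q(t)\les\jb t^{1/2}$.
\end{cor}

\textbf{b. Optimality.} Neither endpoint of the range $1/2\leq s\leq4$ can be moved.

\begin{thm}[Sharpness]\label{sharp}
Let $\gamma=\pm1$.

(i) Let $0<\beta<1$. There are $0\leq f_0\in C_c^\beta(\R^6)$ and $\phi_0\in\bigcap_{s<1/2}H^s$ which are the data of two global bounded solutions. Both are $H^s$ solutions for all $0\leq s<1/2$, and they coincide on no interval $[0,T]$, $T>0$. For any given $s<1/2$, the data can be taken arbitrarily small in $C^\beta\times H^s$.

(ii) There are $0\leq f_0\in C_c(\R^6)$ and a Schwartz function $\phi_0$ for which no $H^s$ solution exists on $[0,T]$, for any $s>4$ and $T>0$.
\end{thm}

\begin{remark}
In each of the two solutions in (i), a unique characteristic starts from every point of $\{f_0>0\}$, and $f$ is constant along it. The loss of uniqueness comes from the coupling between the two equations.
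\end{remark}

\subsection{Background}

\textbf{The Vlasov-Hartree system.} When $\nabla V$ is Lipschitz, well-posedness in $L^1\times L^2$ is proved in \cite[Theorem A.2]{CMP}. Theorem \ref{sharp} shows that this fails for the Coulomb potential. Apart from \cite{C1}, the Coulomb results known to us concern small, localized data. Huang and Xie \cite{HX1} obtain well-posedness and modified scattering for $\phi_0\in H^1$ with $\jb x^2\phi_0\in L^2$ and $\sqrt{f_0}$ in a weighted $C^1$ space; see \cite{HX2} for longer-range potentials. Cavanagh \cite{C2} proves modified scattering for discontinuous $f_0$, again with $3/2<s<2$.

\medskip
\textbf{The Vlasov-Poisson system.} Loeper \cite{Loe} proved uniqueness for bounded $\rho$. Miot \cite{Mi} and Holding and Miot \cite{HM} used the second-order form of Newton's law to allow fields with modulus of continuity $r\ln^2r$. We use their idea at $s=1/2$, with a logarithmic weight on positions as in Iacobelli \cite{I1}.

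The idea of deriving non-uniqueness from an instability acting at the initial time goes back, in fluid mechanics, to Jia and \v Sver\'ak \cite{JS} and Vishik \cite{Vi}. For Vlasov-Poisson, non-uniqueness has recently been obtained in one dimension with forcing \cite{I2}, and in three dimensions \cite{VP}. In our example $\rho$ is bounded and there is no forcing. The instability is driven by Schr\"odinger wave packets contained in the datum.

\subsection{Key contributions and ideas of the proof}

\textbf{Integrating the field in time.} The characteristics only feel time integrals of $E$. The Lorentz form of the endpoint Strichartz estimate bounds $\|E\|_{L^1_tL^\infty_x}$ in terms of the two masses alone, which gives global existence. Half a derivative more gives the modulus $r\ln^2r$ with a coefficient in $L^1_t$, which gives uniqueness. To reach $H^4$ we differentiate in time instead of space, since the moment equations control two time derivatives of $U$.

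\medskip
\textbf{Non-uniqueness.} A wave packet focusing at scale $R$ can change the velocities of nearby fermions by $R/\tau$, at a cost of $R^{1-2s}/\tau$ in the squared $H^s$ norm. For $s<1/2$ we can therefore afford long sequences of such kicks. We use them to move a small cloud of fermions by a horseshoe map, which amplifies displacements faster than it loses particles.

We chain infinitely many such amplifiers, with times $t_j\downarrow0$. A displacement of cloud $j+1$ changes $U$ by a dipole potential. The dipole perturbs a Gaussian packet, whose field then displaces cloud $j$. The kicks amplify that displacement, and it is passed on to cloud $j-1$. The initial data and the two solutions are found together by a fixed point argument.

\subsection{Future questions}

The density $f_0$ in Theorem \ref{sharp}(i) can have any H\"older exponent below one. We do not know whether uniqueness can fail when $f_0$ is smooth. We also do not know the optimal growth of $Q(t)$ in the attractive case.

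\subsection{Notation and preliminaries}

We write $S(t)=e^{it\Delta/2}$, $\jb x=(2+|x|^2)^{1/2}$, and
$$\sE[u,w]=-\nabla V*\Real(u\overline w),\qquad\sE[u]=\sE[u,u].$$
Given two solutions, $\delta$ denotes the second minus the first. For instance, $\delta E=\sE[\phi_1+\phi_2,\delta\phi]$. We let $\|\cdot\|_{p,q}$ be the Banach norm of the Lorentz space $L^{p,q}(\R^3)$, and set
$$\sS(I)=L^2(I;L^{6,2}),\qquad\sN(I)=L^2(I;L^{6/5,2}),\qquad\sF(I)=L^1(I;L^\infty).$$
With $\Delta_k$, $k\geq0$, the inhomogeneous Littlewood-Paley projections,
$$\|u\|_{\sB^s}^2=\sum_k4^{ks}\|\Delta_ku\|_{6,2}^2,\qquad\|u\|_{\sC^\alpha}=\|u\|_{L^\infty}+[u]_{C^\alpha}+\|u\|_{6,2}.$$
Finally, $\cU_A$ is the set of real Lipschitz functions on $[0,T]\times\R^3$ with $|U|\leq A\jb x^{-1}$ and $|\nabla_{t,x}U|\leq A\jb x^{-2}$. It is convex, and compact in the uniform norm.

\section{Basic estimates and conservation laws}\label{basic}

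\subsection{Functional inequalities}

The Sobolev and H\"older inequalities in Lorentz spaces \cite{ON} give
\begin{equation}\label{holder}
\|u\|_{6,2}\les\|\nabla u\|_{L^2},\qquad\|Uu\|_{6/5,2}\les\min\big(\|U\|_{3,\infty}\|u\|_{L^2},\ \|U\|_{3/2,\infty}\|u\|_{6,2}\big).
\end{equation}
By duality, $L^{6/5,2}\subset H^{-1}$. We use the endpoint Strichartz estimate in the form given by \cite[Theorem 10.1]{KT}. If $u(t)=S(t)u_0-i\int_0^tS(t-t')(F_1+F_2)(t')dt'$ on an interval $I\ni0$, then $u\in C(I;L^2)$ and
\begin{equation}\label{str}
\|u\|_{L^\infty(I;L^2)}+\|u\|_{\sS(I)}\les\|u_0\|_{L^2}+\|F_1\|_{\sN(I)}+\|F_2\|_{L^1(I;L^2)},
\end{equation}
with a constant independent of $I$. The left side also controls $\|u\|_{L^3(I;L^{18/5})}$.

\begin{lem}\label{field}
(i) $\sE[u,w]$ is continuous, and $\|\sE[u,w]\|_{L^\infty}+\|\nabla\sE[u,w]\|_{L^3}\les\|u\|_{6,2}\|w\|_{6,2}$.

(ii) For $0<\alpha<1$, $\|\sE[u,w]\|_{C^1_b}\les\|u\|_{\sC^\alpha}\|w\|_{\sC^\alpha}$.

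(iii) For every integer $L\geq1$,
$$|\sE[u](x)-\sE[u](x')|\les\big(L^2|x-x'|+2^{-L}\big)\|u\|_{\sB^{1/2}}^2.$$
\end{lem}

\begin{proof}
For (i), $u\overline w\in L^{3,1}$, translations are continuous in this space, and $\nabla V$ lies in its dual $L^{3/2,\infty}$. The gradient bound is the Calder\'on-Zygmund inequality.

Next, $\|\Delta_0\nabla^2V*n\|_{L^\infty}\les\|n\|_{L^3}$, and $\|\Delta_k\nabla^2V*n\|_{L^\infty}\les\|\Delta_kn\|_{L^\infty}$ for $k\geq1$. Summing in $k$ gives (ii).

For (iii), let $u_\flat=\sum_{k\leq2L}\Delta_ku$. Then $\|u-u_\flat\|_{6,2}\les2^{-L}\|u\|_{\sB^{1/2}}$, so by (i) we may replace $u$ with $u_\flat$. Bernstein and Cauchy-Schwarz give $\|u_\flat\|_{L^\infty}^2\les L\|u\|_{\sB^{1/2}}^2$. Only $O(L)$ dyadic blocks of $|u_\flat|^2$ are nonzero. Hence $\|\nabla\sE[u_\flat]\|_{L^\infty}\les L^2\|u\|_{\sB^{1/2}}^2$.
\end{proof}

\subsection{The linear equations}

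\textbf{a. The Schr\"odinger equation.} Consider real potentials with
\begin{equation}\label{UM}
\sup_t\big(\|U(t)\|_{3,\infty}+\|\nabla U(t)\|_{3/2,\infty}\big)\leq M.
\end{equation}
By Minkowski's inequality, $V*\rho$ satisfies \eqref{UM} with $M$ a constant multiple of the mass of $\rho$.

\begin{lem}\label{lin}
Assume \eqref{UM}, and let $\phi_0\in H^s$ with $0\leq s\leq1$. Then $i\p_t\phi+\frac12\Delta\phi=U\phi$ has a unique mild solution in $C([0,T];L^2)$. It has constant $L^2$ norm, lies in $C_tH^s\cap L^2_t\sB^s$, and satisfies
\begin{equation}\label{apriori}
\|\sE[\phi]\|_{\sF([0,T])}\les\|\phi\|_{\sS([0,T])}^2\les(1+M^2T)\|\phi_0\|_{L^2}^2.
\end{equation}
For two such potentials and data, and $t\leq T$,
\begin{equation}\label{diff}
\|\delta\phi\|_{L^\infty([0,t];L^2)}+\|\delta\phi\|_{\sS([0,t])}\les_{M,T}\|\delta\phi(0)\|_{L^2}+\|\delta U\,\phi_1\|_{\sN([0,t])}.
\end{equation}
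\end{lem}

\begin{proof}
By \eqref{holder}, $\|Uu\|_{\sN(I)}\les M|I|^{1/2}\|u\|_{L^\infty L^2}$. With \eqref{str}, this gives a contraction on intervals of length $cM^{-2}$, and also gives \eqref{diff}.

Real interpolation of the embeddings $L^p\subset B^0_{p,2}$, $1<p\leq2$, yields $\sum_k\|\Delta_kF\|_{6/5,2}^2\les\|F\|_{6/5,2}^2$. By \eqref{holder}, we also have $\|\nabla(Uu)\|_{6/5,2}\les M\|\nabla u\|_{L^2}$. Therefore
$$\sum_k4^{ks}\|\Delta_k(Uu)\|_{6/5,2}^2\les M^2\|u\|_{H^s}^2$$
for $s=0,1$, and by interpolation for $0\leq s\leq1$. Applying \eqref{str} to each dyadic block shows that the contraction also works in $C_tH^s\cap L^2_t\sB^s$.

For $H^1$ data, pairing the equation with $\phi$ shows that the $L^2$ norm is constant. The general case follows by density. Now \eqref{apriori} follows from Lemma \ref{field}(i), \eqref{holder} and \eqref{str}.
\end{proof}

\textbf{b. The Vlasov equation.} Let $E\in L^1([0,T];C_b)$ be given. We recall two facts.
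\begin{itemize}
\item[(T1)] (DiPerna-Lions \cite{DL}; see also \cite{AC}.) Suppose $E\in L^1_tW^{1,1}_{loc}$ and $f_0\in L^1\cap L^\infty$. There is a unique distributional solution in $L^\infty_t(L^1\cap L^\infty)$. It lies in $C_tL^p$ for $p<\infty$. It is the transport of $f_0$ by a measure-preserving flow, almost all of whose trajectories are characteristics.
\item[(T2)] (Superposition principle \cite{AC}.) Every narrowly continuous solution in finite nonnegative measures is a superposition of characteristics. If characteristics are unique, it is the push-forward of $f_0$ by their flow.
\end{itemize}
Put $\mathbf j=\int vf\,dv$. The continuity equation gives $\p_t(V*\rho)=-\nabla V*\mathbf j$, where the vector indices are contracted. Hence, for a bounded solution supported in $|x|,|v|\leq R$,
\begin{equation}\label{inU}
V*\rho\in\cU_A\qquad\text{with }A=C_R\|f\|_{L^\infty}.
\end{equation}
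If $f_1,f_2$ are push-forwards of the same $f_0$ along trajectories $X_1,X_2$, then
\begin{equation}\label{dipole}
\begin{gathered}
V*\delta\rho=-\int\!\!\int_0^1\delta X\cdot\nabla V(\cdot-X_1-\theta\,\delta X)\,d\theta\,df_0,\\
\|V*\delta\rho\|_{3/2,\infty}\leq\|\nabla V\|_{3/2,\infty}\int|\delta X|\,df_0.
\end{gathered}
\end{equation}

\subsection{Conservation laws and a priori estimates}

By Lemmas \ref{field} and \ref{lin}, (T1) applies to every bounded $H^0$ solution. Such a solution therefore conserves $\|f\|_{L^p}$ as well as $\|\phi\|_{L^2}$.

\begin{prop}\label{high}
If $(f,\phi)$ is a bounded $H^0$ solution and $\phi_0\in H^s$ with $0\leq s\leq4$, then $\phi\in C([0,T];H^s)$.
\end{prop}

\begin{proof}
The moments $\rho$, $\mathbf j$ and $\Pi=\int v\otimes v\,f\,dv$ are compactly supported and lie in $C_tL^p$ for $p<\infty$. The moment equations give $U_{tt}=\nabla^2V*\Pi-\nabla V*(\rho E)$. Since $\rho E\in L^1_tL^{6/5}$, we obtain
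\begin{equation}\label{Ureg}
U\in C_tW^{1,\infty},\qquad U_t\in C_tL^\infty,\qquad\nabla^2U,\ \nabla U_t\in C_tL^3,\qquad U_{tt}\in L^1_tL^2.
\end{equation}
Thus multiplication by $U(t)$ is bounded on $H^2$, $L^2$ and $H^{-2}$, continuously in $t$. The linear equation with this fixed potential is well-posed in each of these spaces.

Let $u$ be its solution with $u(0)\in H^4$, and write $\mathcal H=-\frac12\Delta+U$. Put
$$u_1=i\p_tu=\mathcal Hu\in C_tL^2,\qquad u_2=i\p_tu_1=\mathcal Hu_1+iU_tu\in C_tH^{-2}.$$
Then
$$i\p_tu_2=\mathcal Hu_2+2iU_tu_1-U_{tt}u.$$
The last two terms lie in $L^1_tL^2$, and $u_2(0)\in L^2$. By uniqueness in $H^{-2}$, we get $u_2\in C_tL^2$. The definition of $u_2$ now gives $u_1\in C_tH^2$, and then $\Delta u=2(Uu-u_1)\in C_tH^2$. So the linear solution operator is bounded from $H^4$ to $C_tH^4$. Interpolation with $L^2$ and density complete the proof.
\end{proof}

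\begin{prop}\label{energy}
Bounded $H^1$ solutions conserve energy.
\end{prop}

\begin{proof}
Let $W=V*|\phi|^2$ and $\mathcal J=\Imag(\overline\phi\nabla\phi)$, so that $W_t=-\nabla V*\mathcal J$. Applying \eqref{str} to $\phi$ and $\nabla\phi$, and arguing as in Lemma \ref{field}(i), we find
\begin{equation}\label{Wt}
\|W_t\|_{L^1([0,T];C_b)}\les(1+M^2T)\|\phi\|_{L^\infty([0,T];H^1)}^2.
\end{equation}
Since also $\nabla W\in L^1_tC_b$, the chain rule holds along characteristics:
\begin{equation}\label{particle}
\frac d{dt}\Big(\frac12|\dot X|^2+W(t,X)\Big)=W_t(t,X).
\end{equation}
Integrating against $f_0$, the sum of the last two terms of $\mathcal E$ has derivative $\int\rho W_t$. Since $U\phi\in C_tH^1$, the first term has derivative $-\int\nabla U\cdot\mathcal J=-\int\rho W_t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Qcor}]
The first bound follows from $Q(t)\leq Q(0)+\|E\|_{\sF([0,t])}$ and \eqref{apriori}. If $\phi_0\in H^1$, Hardy's inequality gives $\|W\|_{L^\infty}\les\|\phi\|_{L^2}\|\nabla\phi\|_{L^2}$. Conservation of energy then bounds $\|\phi\|_{H^1}$ and $\|W\|_{L^\infty}$ uniformly in time. By \eqref{Wt} and \eqref{particle}, $Q(t)^2\les\jb t$.
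\end{proof}

\section{Global well-posedness}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{gwp}(i)]
Fix $T$, and take $M=C\|f_0\|_{L^1}$. Given $U$ satisfying \eqref{UM}, obtain $\phi$ from Lemma \ref{lin}. Solve the Vlasov equation with field $\sE[\phi]$ by (T1), and put $\tilde U=V*\rho$. This again satisfies \eqref{UM}. By \eqref{apriori}, the support of $f$ lies in a ball independent of $U$. So \eqref{inU} gives $\tilde U\in\cU_A$ with $A$ independent of $U$. Thus $U\mapsto\tilde U$ preserves the compact convex set of those $U\in\cU_A$ which satisfy \eqref{UM}.

Suppose $U^n\to U$ in this set. Dominated convergence gives $(U^n-U)\phi\to0$ in $\sN$, so $E^n\to E$ in $\sF$ by \eqref{diff}. Every weak-$*$ limit of $f^n$ solves the Vlasov equation with field $E$, and so equals $f$. Hence $\tilde U^n\to\tilde U$ in distributions, and by compactness uniformly.

Schauder's theorem now gives a bounded $H^0$ solution on $[0,T]$. Restarting at $T,2T,\dots$ makes it global. Propositions \ref{high} and \ref{energy} give the remaining claims.
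\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{gwp}(ii)]
The uniqueness argument applies to any finite nonnegative measure $f_0$.

\textbf{a. The flow.} Let $E_1=\sE[\phi_1]$, where $\phi_1\in L^2_t\sB^{1/2}$. By Lemma \ref{lin}, this covers every $H^{1/2}$ solution. Lemma \ref{field}(iii) provides $g\in L^1(0,T)$ such that
$$|E_1(t,x)-E_1(t,x')|\leq g(t)\big(L^2|x-x'|+2^{-L}\big)\qquad\text{for all integers }L\geq1.$$
After dividing $[0,T]$ into finitely many pieces, we may assume $\int_0^T(1+g)\leq1/8$. Let $E_2\in L^1_tC_b$, let $\ddot X_i=E_i(t,X_i)$, and put $y_L=L|\delta X|+|\delta\dot X|$. Then
\begin{equation}\label{yL}
y_L(t)\leq y_L(0)+2^{-L}+\|\delta E\|_{\sF([0,t])}+L\int_0^t(1+g)y_L\,dt'.
\end{equation}
By Gronwall's inequality,
\begin{equation}\label{stab}
y_L(t)\leq e^{L/8}\big(y_L(0)+2^{-L}+\|\delta E\|_{\sF([0,T])}\big).
\end{equation}
The same holds backward in time.

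Characteristics exist by Carath\'eodory's theorem. Taking $E_2=E_1$ and $L\to\infty$ shows that they are unique. Taking $2^{-L}$ comparable to the initial distance shows that the flow and its inverse are locally H\"older. The flow agrees almost everywhere with that of (T1), so it preserves measure. If $s>1/2$, Bernstein's inequality gives $\phi_1\in L^2_t\sC^\alpha$ for some $\alpha>0$. Then $E_1\in L^1_tC^1_b$, and the flow is $C^1$.

\textbf{b. Two solutions.} By (T2), any two $H^{1/2}$ solutions with the same data are push-forwards of $f_0$ by their flows. Let $D_L(t)$ be the supremum of $y_L$ over $[0,t]$ and over all common initial points. It is finite because $E_i\in\sF$. By Lemma \ref{field}(i), \eqref{diff}, \eqref{holder} and \eqref{dipole},
$$\|\delta E\|_{\sF([0,t])}\les\sup_{t'\leq t}\|\delta U(t')\|_{3/2,\infty}\les L^{-1}D_L(t),$$
with constants independent of $L$. For large $L$ we absorb this term in \eqref{yL} and obtain $D_L(T)\leq2^{1-L}e^{L/4}$. Letting $L\to\infty$ shows that the flows agree. Hence $f_1=f_2$, and then $\phi_1=\phi_2$.
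\end{proof}

\subsection{Measure data}

\begin{proof}[Proof of Theorem \ref{gwp}(iii)]
Only existence remains. Approximate $f_0$ narrowly by bounded, compactly supported $f_0^n\geq0$ of no larger mass. By \eqref{apriori}, the characteristic starting at $(x,v)$ has speed at most $|v|+C$ on $[0,T]$, uniformly in $n$. The curves $\rho^n$ are therefore tight and equicontinuous. Along a subsequence, $\rho^n(t)\to\rho(t)$ narrowly for all $t$.

Let $\phi$ be the solution from Lemma \ref{lin} with $U=V*\rho$. For each $t$, $U^n(t)$ is bounded in $L^{3,\infty}$ and converges to $U(t)$ in $L^2_{loc}$. Approximating $\phi(t)$ in $L^2$ by test functions gives $\|(U^n-U)\phi(t)\|_{6/5,2}\to0$. Dominated convergence and \eqref{diff} then give $E^n\to\sE[\phi]$ in $\sF$.

By \eqref{stab}, the flows converge uniformly to the flow $\Phi_t$ of $\sE[\phi]$. Hence $f^n(t)$ converges narrowly to $f(t)=(\Phi_t)_\#f_0$. The spatial marginal of $f$ is $\rho$, so $(f,\phi)$ is a solution.
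\end{proof}

\subsection{Loss of regularity above \texorpdfstring{$H^4$}{H4}}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Take $\phi_0=e^{-|x|^2}$ and
$$f_0=\chi(x)\chi(v)\Big(2+\sum_{n\geq1}n^{-2}\cos(2^nx_1)\Big),$$
where $\chi\geq0$ is a nonzero test function. Then $\rho_0\notin H^\eps$ for every $\eps>0$.

Suppose an $H^s$ solution exists on $[0,T]$; we may assume $4<s<5$. By Theorem \ref{gwp} it is bounded. Let $F=U\phi=i\p_t\phi+\frac12\Delta\phi$. By \eqref{Ureg}, $\p_tF\in L^\infty_tH^1$. Averaging over $[0,4^{-k}]$, for large $k$, gives
$$\|\Delta_kF(0)\|_{L^2}\les\Big\|4^k\int_0^{4^{-k}}\Delta_k\big(i\p_t\phi+\tfrac12\Delta\phi\big)dt\Big\|_{L^2}+2^{-3k}\les2^{(2-s)k}.$$
So $U(0)\phi_0\in H^{2+\eps}$ for $0<\eps<s-4$. Since $\phi_0$ is smooth and never vanishes, $\rho_0=-\gamma\Delta U(0)\in H^\eps$, a contradiction.
\end{proof}

\section{Non-uniqueness below \texorpdfstring{$H^{1/2}$}{H1/2}}

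This section proves Theorem \ref{sharp}(i).

\subsection{Three building blocks}

\textbf{a. Kicks produced by free waves.} For Schwartz $g$, put
$$\sE_g(t,x)=\sE[S(t)g](x),\qquad F_g(x)=\int_\R\sE_g(t,x)\,dt.$$
We have $|S(t)g|^2=\jb t^{-3}n_t(x/\jb t)$, with $n_t$ bounded in the Schwartz class. Consequently
\begin{equation}\label{Eg}
|\nabla^k\sE_g(t,x)|\les_{g,k}(1+|t|+|x|)^{-2-k}.
\end{equation}
Define the drift $\cD_d(x,v)=(x+dv,v)$ and the kick $\cK_F(x,v)=(x,v+F(x))$. A \emph{kick sequence} is a composition
\begin{equation}\label{seq}
\cD_{d_N}\cK_{F_{g_N}}\cD_{d_{N-1}}\cdots\cK_{F_{g_1}}\cD_{d_0},\qquad d_0,\dots,d_N>0.
\end{equation}
Approximation by drifts and potential kicks is studied in \cite{BT,KPS}. Our kicks are constrained by $\gamma\nabla\cdot F_g\geq0$. We get around this by alternating-gradient focusing \cite{CLS}.

\begin{lem}\label{kick}
Let $F(x)=(F_1(x_1),F_2(x_2),F_3(x_3))$ be smooth, with bounded gradient. Then $\cD_1\cK_F$ is a $C^1_{loc}$ limit of kick sequences.
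\end{lem}

\begin{proof}
The $C^1_{loc}$ closure $\mathcal S$ of the kick sequences is closed under composition and contains the drifts. Let $\mathcal F=\{F:\cK_F\in\mathcal S\}$. This set contains every $F_g$, and it is closed under sums and $C^1_{loc}$ limits.

\emph{Planar fields.} Let $u\in C_c^\infty(\R^3)$ and $g=\sqrt\mu\,e^{i\mu x_3}u$. By Galilean invariance, \eqref{Eg} and dominated convergence,
$$F_g(x)=\int\sE_u(t/\mu,x-te_3)\,dt\longrightarrow\int\sE[u](x-te_3)\,dt=\Big(\frac{\gamma x'}{2\pi|x'|^2}*n,\,0\Big)$$
in $C^1_{loc}$ as $\mu\to\infty$. Here $x'=(x_1,x_2)$, and $n=\int|u|^2dx_3$ can be the square of any real test function on $\R^2$.

Identify $x'$ with $z\in\mathbb C$. Outside its support, a radial bump acts as a point charge. Bumps of mass $q$ at the roots of $z^k=w$ therefore produce the field
$$\frac{\gamma q}{2\pi}\,\overline{\Big(\frac{kz^{k-1}}{z^k-w}\Big)}.$$
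Let $w\to\infty$ along a ray, with $q$ proportional to $|w|$. We obtain $\overline{cz^{k-1}}\in\mathcal F$ for all $c\in\mathbb C$ and $k\geq1$. So $\mathcal F$ contains the gradients of all harmonic polynomials in $x'$.

Now let $\Omega(x')$ be smooth with $\Delta\Omega>0$. Choose $n=\chi^2\Delta\Omega$, with $\chi=1$ on a large disc. On that disc, $\gamma\nabla\Omega$ differs from the field of $n$ by the gradient of a harmonic function. Expanding the latter in a Taylor series shows that $\gamma\nabla\Omega\in\mathcal F$. The same holds in each coordinate plane.

\emph{Linear fields.} We have shown that $Ax\in\mathcal F$ whenever $A$ is a real multiple of $\operatorname{diag}(1,-1,0)$ or of one of its permutations. As $d\to0$,
$$\cK_{Ax/\sqrt d}\,\cD_d\,\cK_{-Ax/\sqrt d}\longrightarrow\cK_{-A^2x}.$$
Summing over the three planes gives $-cx\in\mathcal F$ for all $c>0$. In each coordinate, $\cD_d\cK_{-3x/d}$ has determinant $1$ and trace $-1$, so its cube is the identity. Hence $\cK_{3x/d}=(\cD_d\cK_{-3x/d})^2\cD_d\in\mathcal S$. Thus $cx\in\mathcal F$ for every real $c$.

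Finally, take $c>\max_i\|F_i'\|_{L^\infty}$ and write $F=\sum_i(F_i(x_i)+\gamma cx_i)e_i-\gamma cx$. Each term belongs to $\mathcal F$.
\end{proof}

\textbf{b. A horseshoe.} We use the coordinates $z=(a,b)=(x,x-v)$ on $\R^6$, and the maximum norm $|\cdot|_\infty$. For $\zeta\in\R^6$, let $\zeta^1$ be its $a_1$ component, and let $\mathbf e$ be the unit vector in that direction.

Fix a smooth $20$-periodic function $\eta$ with $\eta(u)=u$ for $|u|\leq6$. For $\Lambda\geq100$ put
$$h(a)=(\eta(\Lambda a_1),10a_2,10a_3),\qquad\cT=\cD_1\cK_{h(x)-2x}:(a,b)\mapsto(h(a)-b,a),$$
and
\begin{align*}
\Gamma&=\{|a|_\infty\leq1,\ |b|_\infty\leq2,\ \dist(\Lambda a_1,20\Z)\leq4\},\\
\Gamma'&=\{|z|_\infty<3,\ \dist(\Lambda a_1,20\Z)<5\}.
\end{align*}
Call a continuous map $\tilde\cT$ of $\R^6$ \emph{admissible} if, on $\{|z|_\infty\leq4\}$, the difference $\tilde\cT-\cT$ is bounded by $1$ and is $1$-Lipschitz in the maximum norm. The next lemma uses the classical method of invariant graphs and cones \cite{Mo}. The essential point is that the rate in (i) does not depend on $\Lambda$.

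\begin{lem}\label{horse}
(i) Let $\cT_1,\dots,\cT_K$ be admissible, and put $z_k=\cT_k(z_{k-1})$. The set of $z_0$ for which $z_0,\dots,z_{K-1}\in\Gamma$ has measure at least $8000^{-K}$.

(ii) Let $\tilde\cT$ be admissible, $z\in\Gamma'$, and $|\zeta|_\infty\leq\min(2\zeta^1,1/\Lambda)$. If $|\tilde\zeta-\tilde\cT(z+\zeta)+\tilde\cT(z)|_\infty\leq\zeta^1$, then
$$\tfrac12\Lambda\zeta^1\leq\tilde\zeta^1\leq2\Lambda\zeta^1,\qquad|\tilde\zeta-\tilde\zeta^1\mathbf e|_\infty\leq50\Lambda^{-1}\tilde\zeta^1.$$
\end{lem}

\begin{proof}
(i) By a \emph{graph} we mean a set $\{b=\varphi(a):a\in[-1,1]^3\}$, where $\varphi$ is bounded by $2$ and $1$-Lipschitz. Let $D=\operatorname{diag}(\Lambda,10,10)$, and consider the cells
$$a=20n\Lambda^{-1}e_1+D^{-1}u,\qquad|u|_\infty\leq4,\qquad n\in\Z,\quad|n|\leq\Lambda/40.$$
There are at least $\Lambda/40$ of them, they are disjoint, and the part of a graph above each one lies in $\Gamma$.

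On such a part, the image $(a',b')$ under an admissible map satisfies $a'=u+\mathcal R(u)$, where $\mathcal R$ is bounded by $3$ and $\frac15$-Lipschitz. By contraction, each $a'\in[-1,1]^3$ comes from exactly one $u$, and $a'\mapsto u$ is $\frac54$-Lipschitz. Moreover, $b'$ is bounded by $2$ and is $\frac15$-Lipschitz in $u$. So the image contains a graph.

The map $a\mapsto a'$ multiplies volume by at most $(6/5)^3\det D\leq200\Lambda$. By induction on $K$, the surviving points of any graph project onto a set of $a$ of measure at least $\big(\frac\Lambda{40}\cdot\frac1{200\Lambda}\big)^K$. Integrating over the constant graphs proves (i).

(ii) The map $\cT$ is affine between $z$ and $z+\zeta$. Therefore
$$|\tilde\zeta-\Lambda\zeta^1\mathbf e|_\infty\leq12|\zeta|_\infty+\zeta^1\leq25\zeta^1,$$
which implies both claims.
\end{proof}

\textbf{c. The response of a Gaussian to a dipole.} Let $G_0=e^{-|x|^2/2}$, $G(t)=S(t)G_0$, and
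$$B(t)=i\int_{-\infty}^tS(t-t')\big[\p_1V\,G(t')\big]dt'.$$
This is the first-order change in $G$ caused by the potential $-\p_1V$. By \eqref{holder} and \eqref{str}, $G,B\in\sS(\R)$. Hence $\sE[G,B]\in L^1(\R;C_b)$.

\begin{lem}\label{response}
$\int_\R2\sE[G,B](t,0)\,dt=\kappa e_1$ with $\kappa>0$.
\end{lem}

\begin{proof}
We have $\sE[G,B](t,0)=\Real\int\nabla V\,\overline GB\,dx$. The last two components vanish by parity.

Let $\mathcal N=\frac12(-\Delta+|x|^2-3)$, with spectral projections $P_n$, $n\geq0$. Write $t=\tan\theta$. The lens transform (see \cite{Tao}) is the identity $S(t)=\mathcal L_te^{-i\theta\mathcal N}$, where $\mathcal L_t$ is the unitary map
$$\mathcal L_tu(x)=(1+t^2)^{-3/4}e^{-3i\theta/2}e^{it|x|^2/(2+2t^2)}u\big(x/\sqrt{1+t^2}\big).$$
For $u\in L^{6/5}$ put $u^\sharp(t)=(1+t^2)^{-1}\mathcal L_tu$, and define
$$\mathfrak q(u)=2\Real\int_\R\Big\langle u^\sharp(t),\ i\int_{-\infty}^tS(t-t')u^\sharp(t')dt'\Big\rangle dt,$$
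with the bracket antilinear in its first entry. Since $\|u^\sharp(t)\|_{L^{6/5}}=(1+t^2)^{-1/2}\|u\|_{L^{6/5}}$, estimate \eqref{str} shows that $\mathfrak q$ is continuous on $L^{6/5}$.

We have $S(-t)u^\sharp(t)\,dt=e^{i\theta\mathcal N}u\,d\theta$. So for Schwartz $u$,
$$\mathfrak q(u)=2\sum_{n\geq0}\|P_nu\|_{L^2}^2\int_0^\pi(\pi-\theta)\sin(n\theta)\,d\theta=2\pi\sum_{n\geq1}\frac{\|P_nu\|_{L^2}^2}n\geq2\pi\|P_1u\|_{L^2}^2.$$
The lower bound extends to $L^{6/5}$ by density. Take $u=\p_1V\,G_0\in L^{6/5}$. By homogeneity, $u^\sharp(t)=\p_1V\,G(t)$, so $\kappa=\mathfrak q(u)$. Finally, $P_1u\neq0$ because $\int x_1\p_1V\,G_0^2\,dx\neq0$.
\end{proof}

\subsection{The bosonic datum}

We make four choices, in this order:
\begin{enumerate}
\item a small absolute constant $\eps>0$;
\item a large $\Lambda$, depending on $\eps$ and $\beta$;
\item by Lemma \ref{kick}, a kick sequence \eqref{seq} whose difference from $\cT$ is bounded by $\frac12$ and $\frac12$-Lipschitz on $\{|z|_\infty\leq4\}$;
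\item a large integer $j_0$.
\end{enumerate}
From now on, $C$, $O(\cdot)$ and $\les$ involve only absolute constants. The constants in $C_\Lambda$ and $\les_\Lambda$ may depend on the first three choices. The symbol $o(1)$ denotes a quantity which tends to zero as $j_0\to\infty$, uniformly in $j\geq j_0$ and in all remaining variables.

Put $\lambda=\Lambda/2$, $\theta_n=d_0+\dots+d_{n-1}$ and $\Theta=d_0+\dots+d_N$. Define
\begin{gather*}
t_j=3^{-j},\qquad r_j=t_j^{3/5},\qquad m_j=t_j^{9/10},\\
R_j=e^{-j^2},\qquad K_j=j^3,\qquad\tau_j=\frac{t_j}{\Theta K_j},\qquad\sigma_j=e^{-j^{7/2}}.
\end{gather*}
Any positive power of $R_j$ is summable against any powers of $t_j$, $K_j$ and $\tau_j$. Also $\tau_j=o(t_j)$, $r_j^2=o(t_j)$ and $t_j=o(r_j)$.

We work on $[0,T]$, with $T=3t_{j_0}$. For $j\geq j_0$, \emph{stage $j$} is the interval $I_j=J_j\cup A_j$, where
$$J_j=(t_j,2t_j],\qquad A_j=(2t_j,3t_j].$$
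Cloud $j$ will receive a signal during $J_j$, and this signal will be amplified during $A_j$. Divide $A_j$ into the periods
$$A_{j,k}=(t_{j,k-1},t_{j,k}],\qquad t_{j,k}=2t_j+k\Theta\tau_j,\qquad1\leq k\leq K_j.$$
The kicks are indexed by $\nu=(j,k,n)$ with $1\leq n\leq N$. Kick $\nu$ has time $t_\nu=t_{j,k-1}+\theta_n\tau_j$ and slot $\Sigma_\nu=[t_\nu-R_j,t_\nu+R_j]$. For large $j_0$, the slots are disjoint and $\Sigma_\nu\subset A_{j,k}$. The centres $y=(y_\nu)$, with $|y_\nu|\leq1$, are left free for now.

Consider the free waves
$$P[g;m,r,t_*,x_*](t,x)=m^{1/2}r^{-3/2}\Big(S\Big(\frac{t-t_*}{r^2}\Big)g\Big)\Big(\frac{x-x_*}r\Big).$$
For $r\leq1$ and $\alpha=1/40$, scaling and dispersion give, with constants depending on $g$,
\begin{equation}\label{packet}
\begin{gathered}
r\|P(t)\|_{6,2}+r^{3/2+\alpha}\|P(t)\|_{\sC^\alpha}\les_g\frac{m^{1/2}}{\jb{(t-t_*)/r^2}},\qquad\|P(t)\|_{W^{1,4}}\les_g\frac{m^{1/2}r^{-1/4}}{|t-t_*|^{3/4}},\\
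\sE[P](t,x)=mr^{-2}\,\sE_g\Big(\frac{t-t_*}{r^2},\frac{x-x_*}r\Big).
\end{gathered}
\end{equation}
We define
\begin{gather*}
G_j=P[G_0;m_j,r_j,\tfrac32t_j,0],\qquad\psi_\nu=P[g_n;R_j/\tau_j,R_j,t_\nu,y_\nu],\\
\Psi=\sum_{j\geq j_0}G_j+\sum_\nu\psi_\nu,\qquad\phi_0=\Psi(0).
\end{gather*}
For each fixed $0\leq s<1/2$,
\begin{equation}\label{Hs}
\|\phi_0\|_{H^s}\les_\Lambda\sum_{j\geq j_0}\big(r_j^{3/4-s}+K_j\tau_j^{-1/2}R_j^{1/2-s}\big)=o(1).
\end{equation}

\begin{lem}\label{wave}
Let $U\in\cU_1$, and let $\phi$ be the linear solution with potential $U$ and datum $\phi_0$. Then
\begin{equation}\label{wave1}
\|\phi-G_j\|_{\sS(J_j)}+\|\phi\|_{\sS(A_j)}=o(m_j^{1/2}),\qquad\|\phi\|_{\sS([0,3t_j])}\les m_j^{1/2}.
\end{equation}
Moreover, the field
$$E^\reg=\sE[\phi]-\sum_\nu\one_{\Sigma_\nu}(t)\sE[\psi_\nu]$$
satisfies $\|E^\reg\|_{L^1([0,T];C^1_b)}=o(1)$.
\end{lem}

\begin{proof}
The remainder $w=\phi-\Psi$ solves the linear equation with zero datum and source $U\Psi$. Since $U$ is bounded in $W^{1,4}\cap W^{1,\infty}$, estimates \eqref{str} and \eqref{packet} give
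$$\|w\|_{L^\infty H^1}+\|w\|_{L^3W^{1,18/5}}\les\|\Psi\|_{L^1W^{1,4}}\les_\Lambda\sum_j\big(r_j^{1/2}+K_j\tau_j^{-1/2}R_j^{1/4}\big)=o(1).$$
In particular, $w$ is $o(1)$ in $L^\infty L^{6,2}\cap L^3\sC^\alpha$.

For $t\notin J_l$, we have $\|G_l(t)\|_{6,2}\les m_l^{1/2}r_l/t_l=t_l^{1/20}$. On $I_j$, a kick of stage $l<j$ satisfies $\|\psi_\nu(t)\|_{6,2}\les_\Lambda\tau_l^{-1/2}R_l^{3/2}/t_l$. Both bounds are summable. The kicks of stages $l\geq j$ have total $\sS$ norm at most $C_\Lambda\sum_{l\geq j}K_l(R_l/\tau_l)^{1/2}=o(t_j^{1/2})$. So the first quantity in \eqref{wave1} is $O(t_j^{1/2})=o(m_j^{1/2})$. The second bound follows by summing over the stages $l\geq j$.

Let $\Psi^{\rm act}=\sum_\nu\one_{\Sigma_\nu}\psi_\nu$. By \eqref{packet},
\begin{gather*}
\|G_j\|_{L^{5/2}\sC^\alpha}\les r_j^{1/20-\alpha},\qquad\|\psi_\nu\|_{L^{5/3}\sC^\alpha}\les_\Lambda\tau_j^{-1/2}R_j^{1/5-\alpha},\\
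\|\psi_\nu\|_{L^{5/2}(\R\setminus\Sigma_\nu;\sC^\alpha)}\les_\Lambda\tau_j^{-1/2}R_j^{2/5-\alpha}.
\end{gather*}
Thus $\phi-\Psi^{\rm act}$ is $o(1)$ in $L^{5/2}\sC^\alpha$, and $\phi+\Psi^{\rm act}$ is $o(1)$ in $L^{5/3}\sC^\alpha$. Because the slots are disjoint, $E^\reg=\sE[\phi-\Psi^{\rm act},\phi+\Psi^{\rm act}]$. Lemma \ref{field}(ii) completes the proof.
\end{proof}

\subsection{Pairs of potentials}

The difference between the two solutions will be measured against
$$\omega(t)=\begin{cases}\sigma_j,&t\in J_j,\\ \max(\sigma_j,\sigma_{j-1}\lambda^{k-K_j}),&t\in A_{j,k}.\end{cases}$$
This function is nondecreasing. Since $\sigma_{j-1}/\sigma_j\leq e^{4j^{5/2}}\leq\lambda^{K_j}$, we have $\omega\leq\lambda^k\sigma_j$ on $A_{j,k}$.

Let $\mathcal X$ be the set of triples $(U_1,U_2,y)$, with $U_i\in\cU_1$ and $|y_\nu|\leq1$, such that
\begin{align}
\|\delta U(t)\|_{3/2,\infty}&\leq5\|\nabla V\|_{3/2,\infty}\,\omega(t)&&(0<t\leq T),\label{X1}\\
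\|(\delta U+\sigma_j\p_1V)G_j\|_{\sN(J_j)}&\leq\eps\sigma_jm_j^{1/2}&&(j\geq j_0).\label{X2}
\end{align}
Condition \eqref{X2} says that $G_j$ sees $\delta U$ as a dipole of strength $\sigma_j$. We use the uniform topology for $U_i$ and the product topology for $y$. Then $\mathcal X$ is convex, and it is compact by Fatou's lemma.

We record two estimates. By scaling, $\|\nabla V(\cdot-x_0)-\nabla V\|_{L^{6/5}}=C|x_0|^{1/2}$ and $\|G_j\|_{L^2L^\infty}=C(m_j/r_j)^{1/2}$. Together with \eqref{holder} and \eqref{packet}, these give
\begin{equation}\label{replace}
\begin{gathered}
\sup_{|x_0|\leq t_j}\|\nabla V(\cdot-x_0)-\nabla V\|_{L^{6/5}}\,\|G_j\|_{L^2L^\infty}\les(t_j/r_j)^{1/2}m_j^{1/2}=o(m_j^{1/2}),\\
\big\|(t/t_j-\tfrac32)\,\p_1V\,G_j\big\|_{\sN(J_j)}\les r_jt_j^{-1/2}m_j^{1/2}=o(m_j^{1/2}).
\end{gathered}
\end{equation}
In particular, $\mathcal X$ is not empty. Indeed, take $U_1=0$ and $U_2=-\sum_j\sigma_j\vartheta(t/t_j)\,\p_1V*\varrho_j$. Here $\vartheta\in C_c^\infty((1,2);[0,1])$ satisfies $\vartheta(3/2)=1$, and $\varrho_j$ is a standard mollifier of radius $t_j$. Then $U_2\in\cU_1$ because $\sigma_jt_j^{-3}=o(1)$. Condition \eqref{X1} is clear, and \eqref{X2} follows from \eqref{replace}.

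Now fix a point of $\mathcal X$. Let $\phi_i$, $E_i=\sE[\phi_i]$ and $E_i^\reg$ be given by Lemma \ref{wave} with potential $U_i$.

\begin{lem}\label{signal}
For $t\in I_j$,
\begin{equation}\label{noise}
\|\delta E\|_{\sF([0,t])}\les m_j\omega(t).
\end{equation}
For every continuous curve $X$ with $|X|\leq2t_j$ on $J_j$,
\begin{equation}\label{push}
\int_0^{2t_j}(2t_j-t)\,\delta E(t,X(t))\,dt=\tfrac12t_jm_j\sigma_j\big(\kappa e_1+O(\eps)+o(1)\big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{diff}, \eqref{X1} and \eqref{wave1}, the norm of $\delta\phi$ in $L^\infty L^2\cap\sS$ on $[0,t]$ is $O(m_j^{1/2}\omega(t))$. This proves \eqref{noise}.

For \eqref{push}, write
$$\delta\phi(t)=-i\int_0^tS(t-t')\big(\delta U\,\phi_1+U_2\,\delta\phi\big)dt'.$$
The second source term is $O(t_j\sigma_jm_j^{1/2})$ in $L^1([0,2t_j];L^2)$. For the first, \eqref{wave1}, \eqref{X1} and \eqref{X2} give
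\begin{gather*}
\|\delta U\,\phi_1\|_{\sN([0,t_j])}\les\sigma_{j+1}m_j^{1/2}+\sigma_j\|\phi_1\|_{\sS(A_{j+1})}=o(\sigma_jm_j^{1/2}),\\
\|\delta U\,\phi_1+\sigma_j\p_1V\,G_j\|_{\sN(J_j)}\leq(\eps+o(1))\sigma_jm_j^{1/2}.
\end{gather*}
Also $\|G_j\|_{\sS((-\infty,t_j])}=o(m_j^{1/2})$. Put $B_j(t)=i\int_{-\infty}^tS(t-t')[\p_1V\,G_j]dt'$. By \eqref{str},
$$\|\delta\phi-\sigma_j\one_{J_j}B_j\|_{\sS([0,2t_j])}\leq(C\eps+o(1))\sigma_jm_j^{1/2}.$$
Using \eqref{wave1} once more,
$$\|\delta E-2\sigma_j\one_{J_j}\sE[G_j,B_j]\|_{\sF([0,2t_j])}\leq(C\eps+o(1))\sigma_jm_j.$$
Since $\p_1V$ is homogeneous of degree $-2$, $B_j$ is obtained from $B$ by the same rescaling that takes $G$ to $G_j$. With $t=\frac32t_j+r_j^2u$, the main term in \eqref{push} is therefore
$$\tfrac12t_jm_j\sigma_j\int_{|u|\leq t_j/(2r_j^2)}\Big(1-\frac{2r_j^2u}{t_j}\Big)\,2\sE[G,B]\Big(u,\frac{X(t)}{r_j}\Big)du.$$
By dominated convergence and Lemma \ref{response}, the integral equals $\kappa e_1+o(1)$.
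\end{proof}

\subsection{The fermionic datum}

\textbf{a. Aiming the kicks.} Let $x_j=t_je_1$, and let $Y_j$ solve
$$\ddot Y_j=E_1^\reg(t,Y_j),\qquad Y_j(0)=x_j,\qquad\dot Y_j(0)=0.$$
Its speed is $o(1)$. For a kick $\nu$ of stage $j$, set $\tilde y_\nu=Y_j(t_\nu)$, and let $\tilde\psi_\nu$ be the packet $\psi_\nu$ with its centre moved to $\tilde y_\nu$. Put
$$\tilde E_i=E_i^\reg+\sum_\nu\one_{\Sigma_\nu}\sE[\tilde\psi_\nu].$$
Then $\tilde E_2-\tilde E_1=\delta E$ and $\|\tilde E_i\|_{\sF([0,T])}=o(1)$. If $\tilde y=y$, then $\tilde E_i=E_i$.

Cloud $j$ will start in
$$\cO_j=\{|x-x_j|\leq t_j/100,\ |v|\leq1/200\}.$$
These sets are disjoint. A trajectory of $\tilde E_i$ starting in $\cO_j$ stays in the ball $|x-x_j|\leq(t+t_j)/100$. Let $\ell_j(t)$ be the supremum of $|\nabla\tilde E_1|+|\nabla\tilde E_2|$ on that ball. For $t\in A_l$ with $l\neq j$, the ball is at distance at least $t_l/2$ from the centres $\tilde y_\nu$ of stage $l$. By Lemma \ref{wave}, \eqref{Eg} and \eqref{packet},
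$$\int_{[0,T]\setminus A_j}\ell_j\,dt\leq o(1)+C_\Lambda\sum_lK_l\tau_l^{-1}(R_l/t_l)^2=o(1).$$
On $A_j$ we have $\int\ell_j\,dt\leq C_\Lambda K_j/\tau_j$. So each point of $\cO_j$ has a unique trajectory $X_i$ under $\tilde E_i$, and these trajectories define a volume-preserving $C^1$ flow on $\cO_j$. The flow is injective on $\bigcup_j\cO_j$, because $\tilde E_i\in L^1([t',T];C_b^1)$ for every $t'>0$.

We have $|\delta\ddot X-\delta E(t,X_2)|\leq\ell_j|\delta X|$. Hence, if $(t',t)$ does not meet $A_j$,
\begin{equation}\label{free}
\delta X(t)=\delta X(t')+(t-t')\delta\dot X(t')+\int_{t'}^t(t-u)\,\delta E(u,X_2(u))\,du+o(t)\sup_{[t',t]}|\delta X|.
\end{equation}
Together with \eqref{noise}, this yields
\begin{equation}\label{before}
|\delta X(t)|+t|\delta\dot X(t)|\les t\,m_l\,\omega(t)\qquad\text{for }t\in I_l,\ t\leq2t_j.
\end{equation}

\textbf{b. The period maps.} On $A_{j,k}$, write $t=t_{j,k-1}+\tau_j\theta$ and $X=Y_j+R_j\xi(\theta)$. We call $z=(\xi,\xi-\xi')$ the \emph{state} of the trajectory. With $\mu=R_j^2/\tau_j$, the equation $\ddot X=\tilde E_1(t,X)$ becomes
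\begin{align*}
\xi''={}&\frac{\tau_j^2}{R_j}\big[E_1^\reg(t,Y_j+R_j\xi)-E_1^\reg(t,Y_j)\big]\\
&+\sum_{n=1}^N\one_{|\theta-\theta_n|\leq R_j/\tau_j}\,\frac1\mu\,\sE_{g_n}\Big(\frac{\theta-\theta_n}\mu,\ \xi+\frac{Y_j(t)-Y_j(t_\nu)}{R_j}\Big).
\end{align*}
The first term vanishes at $\xi=0$, and its gradient is $o(1)$ in $L^1_\theta L^\infty_\xi$. The second is bounded by $C_\Lambda$ in $L^1_\theta C^2_b$. For bounded initial states, it follows that $\xi$, $\xi'$ and their derivatives $\p\xi$, $\p\xi'$ with respect to the initial state stay bounded.

Across a slot, $\xi$ and $\p\xi$ thus change by $o(1)$. The shift $(Y_j(t)-Y_j(t_\nu))/R_j$ is also $o(1)$, and the first argument of $\sE_{g_n}$ runs over $[-1/R_j,1/R_j]$. By \eqref{Eg}, $\xi'$ changes by $F_{g_n}(\xi)+o(1)$, and $\p\xi'$ changes by $\nabla F_{g_n}(\xi)\p\xi+o(1)$. Between slots the motion is a drift, up to errors $o(1)$ in $C^1$.

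Let $\cT_{j,k}$ map the state at $t_{j,k-1}$ to the state at $t_{j,k}$. We have shown that it differs from the chosen kick sequence by $o(1)$ in $C^1_{loc}$. Hence every $\cT_{j,k}$ is admissible.

\medskip
\textbf{c. Selecting the particles.} Fix $\chi\in C_c^1(\Gamma';[0,1])$ with $\chi=1$ on $\Gamma$. For an initial point in $\cO_j$, let $z_k$ be the state of $X_1$ at time $t_{j,k}$. Define
$$\chi_j=\one_{\cO_j}\prod_{k=0}^{K_j-1}\chi(z_k).$$
A trajectory of $\tilde E_1$ whose state at time $2t_j$ satisfies $|z_0|_\infty\leq3$ has speed $o(1)$ at all times. So it starts in the interior of $\cO_j$. Thus $\chi_j\in C_c^1(\R^6)$, and every $z_0\in\Gamma$ is attained. Since $dxdv=R_j^6\tau_j^{-3}dz_0$, Lemma \ref{horse}(i) gives the first of the bounds
\begin{equation}\label{chij}
\iint\chi_j\,dxdv\geq8000^{-K_j}R_j^6,\qquad\|\nabla\chi_j\|_{L^\infty}\leq C_\Lambda K_jR_j^{-1}(C\Lambda)^{K_j}.
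\end{equation}
The second holds because $(x,v)\mapsto z_0$ is $CR_j^{-1}$-Lipschitz and admissible maps are $C\Lambda$-Lipschitz on $\{|z|_\infty\leq4\}$.

\medskip
\textbf{d. Amplification.} Let
$$\zeta_k=R_j^{-1}\big(\delta X,\ \delta X-\tau_j\delta\dot X\big)(t_{j,k})$$
be the difference of the states of $X_2$ and $X_1$. Put $q_j=R_j\tau_j^{-1}\zeta^1_{K_j}$, a function of the initial point. Recall that $t_{j,K_j}=t_{j-1}$.

\begin{prop}\label{amp}
At every point where $\chi_j\neq0$,
\begin{gather*}
q_j\geq\tfrac14\kappa\lambda^{K_j}m_j\sigma_j,\qquad\delta\dot X(t_{j-1})=q_j\big(e_1+O(1/\Lambda)\big),\\
|\delta X(t)|\leq C_\Lambda\tau_j\lambda^{k-K_j}q_j\qquad\text{for }t\in A_{j,k}.
\end{gather*}
\end{prop}

\begin{proof}
Use \eqref{free} on $[0,2t_j]$, together with \eqref{push}, \eqref{before} and $\tau_j=o(t_j)$. If $\eps$ is a small enough absolute constant, we obtain
$$\tfrac14\kappa t_jm_j\sigma_j\leq R_j\zeta_0^1\leq\kappa t_jm_j\sigma_j,\qquad|\zeta_0|_\infty\leq2\zeta_0^1.$$
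This fixes $\eps$. We claim that Lemma \ref{horse}(ii) applies in each period $k$, with $z=z_{k-1}\in\Gamma'$, $\zeta=\zeta_{k-1}$ and $\tilde\zeta=\zeta_k$.

Suppose it applied in the earlier periods. Then $\zeta^1_{k-1}\geq\lambda^{k-1}\zeta_0^1$, and
$$|\zeta_{k-1}|_\infty\leq2\zeta^1_{k-1}\les(2\Lambda)^{K_j}\sigma_j/R_j=o(1).$$
The rescaled equation for $X_2$ differs from that for $X_1$ by the force $\tau_j^2R_j^{-1}\delta E$. By Gronwall's inequality and \eqref{noise},
$$\big|\zeta_k-\cT_{j,k}(z_{k-1}+\zeta_{k-1})+\cT_{j,k}(z_{k-1})\big|_\infty\leq C_\Lambda\frac{\tau_j}{R_j}m_j\lambda^k\sigma_j\leq C_\Lambda\frac{\tau_j}{t_j}\zeta^1_{k-1}\leq\zeta^1_{k-1}.$$
This proves the claim, and the first two conclusions follow. The same use of Gronwall's inequality gives $|\delta X|\leq C_\Lambda R_j\zeta^1_{k-1}$ on $A_{j,k}$. The third conclusion follows because $\zeta^1_{k-1}\leq\lambda^{k-1-K_j}\zeta^1_{K_j}$.
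\end{proof}

We now define
\begin{equation}\label{normal}
f_0=\sum_{j\geq j_0}c_j\chi_j,\qquad\text{where}\quad c_j\iint\chi_jq_j\,dxdv=\frac{2\sigma_{j-1}}{t_{j-1}}.
\end{equation}
By \eqref{chij} and Proposition \ref{amp},
$$0<c_j\les\frac{\sigma_{j-1}}{\sigma_jt_jm_jR_j^6}\Big(\frac{8000}\lambda\Big)^{K_j},\qquad\text{and hence}\qquad\|c_j\chi_j\|_{C^\beta}\leq e^{5j^{5/2}}\big(C\Lambda^{\beta-1}\big)^{j^3}.$$
We require $\Lambda$ to be so large that $C\Lambda^{\beta-1}\leq1/2$. Then $f_0\geq0$ is supported in the unit ball, and
\begin{equation}\label{small}
\|f_0\|_{C^\beta}\leq\sum_j\|c_j\chi_j\|_{C^\beta}=o(1).
\end{equation}

\subsection{Closing the fixed point}

Let $f_i$ be the push-forward of $f_0$ along $X_i$, and put $\tilde U_i=V*\rho_i$.

\begin{prop}\label{self}
The map $(U_1,U_2,y)\mapsto(\tilde U_1,\tilde U_2,\tilde y)$ sends $\mathcal X$ continuously into itself.
\end{prop}

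\begin{proof}
The flows are injective and preserve volume, so $\|f_i\|_{L^\infty}=o(1)$. The supports stay in the unit ball. Hence $\tilde U_i\in\cU_1$ by \eqref{inU}. Clearly $|\tilde y_\nu|\leq1$.

\textbf{a. The displacement of each cloud.} Fix $t\in I_j$. There are three cases.
\begin{itemize}
\item If $t\leq2t_l$, then $|\delta X(t)|=o(\omega(t))$ on cloud $l$, by \eqref{before}.
\item If $t\in A_{j,k}$, then Proposition \ref{amp} and \eqref{normal} give, for cloud $j$,
$$\iint c_j\chi_j|\delta X(t)|\leq C_\Lambda\frac{\tau_j}{t_j}\lambda^{k-K_j}\sigma_{j-1}=o(\omega(t)).$$
\item If $l>j$, apply \eqref{free} on $[t_{l-1},t]$. With Proposition \ref{amp} and \eqref{noise}, it gives, on cloud $l$,
$$\delta X(t)=(t-t_{l-1})q_l\big(e_1+O(1/\Lambda)\big)+o(t)q_l+o(\omega(t)).$$
\end{itemize}
By \eqref{normal}, the terms containing $q_l$ with $l\geq j+2$ have total integral at most $Ct\sum_{l\geq j+2}\sigma_{l-1}/t_{l-1}=o(\sigma_j)$. So only cloud $j+1$ contributes at leading order.

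Define $p=(t-t_j)q_{j+1}\geq0$ on that cloud, and $p=0$ on the others. Since $f_0$ has mass at most one,
\begin{equation}\label{main}
\iint f_0|\delta X-pe_1|\leq\Big(\frac C\Lambda+o(1)\Big)\omega(t),\qquad\iint f_0\,p=2\sigma_j\frac{t-t_j}{t_j}\leq4\sigma_j.
\end{equation}

\textbf{b. The two conditions.} For large $\Lambda$, \eqref{main} and \eqref{dipole} give \eqref{X1} for $\delta\tilde U$.

For \eqref{X2}, let $t\in J_j$, and make three replacements in the first formula of \eqref{dipole}.
\begin{enumerate}
\item Replace the prefactor $\delta X$ by $pe_1$. By \eqref{main} and \eqref{holder}, this changes $\delta\tilde U\,G_j$ by at most $(C/\Lambda+o(1))\sigma_jm_j^{1/2}$ in $\sN(J_j)$.
\item Remove the translation $X_1+\theta\,\delta X$, whose length is at most $t_j$ on cloud $j+1$.
\item Replace $2(t-t_j)/t_j$ by $1$.
\end{enumerate}
By \eqref{replace}, the last two steps cost $o(\sigma_jm_j^{1/2})$. What remains is $-\sigma_j\p_1V\,G_j$. So \eqref{X2} holds once $C/\Lambda\leq\eps/2$ and $j_0$ is large.

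\textbf{c. Continuity.} Consider a convergent sequence in $\mathcal X$. The series defining $\phi_0$ converges in $L^2$, and the series $\sum_\nu\one_{\Sigma_\nu}\sE[\psi_\nu]$ converges in $\sF$, both uniformly in $y$. So both depend continuously on $y$. By \eqref{diff} and dominated convergence, $E_i$ and $E_i^\reg$ converge in $\sF$.

The uniform Lipschitz bounds then give convergence of $Y_j$, hence of $\tilde y$, and hence of $\tilde E_i$ in $\sF$. The bound on $\int\ell_j$ gives uniform convergence of $(X_i,\dot X_i)$ on each $\cO_j$. Thus $\chi_j$, $q_j$ and $c_j$ converge for each $j$. The tails of the series \eqref{normal} are uniformly small, so $\tilde U_i$ converges in distributions. By compactness of $\cU_1$, it converges uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
By the Schauder-Tychonoff theorem, the map of Proposition \ref{self} has a fixed point. There $\tilde y=y$, so $f_i$ is transported by $E_i=\sE[\phi_i]$. Also $U_i=V*\rho_i$. Hence $(f_1,\phi_1)$ and $(f_2,\phi_2)$ are bounded $H^0$ solutions on $[0,T]$ with the same data $(f_0,\phi_0)$. The regularity and smallness of the data follow from \eqref{Hs} and \eqref{small}.

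Extend both solutions past $T$ by Theorem \ref{gwp}(i). By Lemma \ref{lin}, they are $H^s$ solutions for every $0\leq s<1/2$. Finally, \eqref{push} shows that $E_1\neq E_2$ on $[0,2t_j]$ for every $j\geq j_0$. So the two solutions coincide on no initial time interval.
\end{proof}

\end{document}
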